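\documentclass[letterpaper,11pt]{article}
\usepackage{fullpage,amsmath,amsthm,amssymb}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\Loss}{\mathcal{L}}
\newcommand{\floor}[1]{\lfloor #1\rfloor}

\begin{document}
\title{Cumulative Memory Lower Bounds by Double Counting}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The cumulative memory of a computation is its space usage summed over time. Beame and Kornerup proved that the conditions behind Borodin--Cook time-space tradeoffs also imply lower bounds on cumulative memory. Their proof cuts a computation into blocks adapted to its space usage, estimates a loss factor for the blocks, and then solves a non-convex optimization problem.

We give a short proof of their general theorem that needs none of these three steps. It counts outputs in all time windows of one fixed length. The argument keeps the constants of the original statement, removes its loss factor, which can be logarithmic, and drops its differentiability and concavity hypotheses. The same count applies to quantum circuits.
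\end{abstract}

\section{Introduction}

A lower bound on the product of time and space shows that a fast algorithm must use a lot of memory at some moment. It leaves open the possibility that this moment is brief. Cumulative memory~\cite{AS15} charges each step only for the memory held at that step, so a lower bound on this measure shows that the algorithm needs a lot of memory on average.

Beame and Kornerup~\cite{BK23} showed that the standard method for time-space tradeoffs for multi-output functions also yields lower bounds of this stronger kind. Their proof is much more involved than the method it extends, and in general it loses more than a constant factor. This raises the question of whether the extra work and the loss are really needed to pass from maximum space to average space.

\subsection*{Our Results}

We show that neither is needed.

\subparagraph*{Classical computation}
Suppose that $f$ has $m$ outputs and that, for each $k\le m'$, an algorithm making $h'(k,n)$ queries finds $k$ of them with probability only $O(K^{-k})$. Write $h(s,n)=h'(s/\log_2K,n)$. Roughly speaking, the method of Borodin and Cook~\cite{BC82} shows that computing $f$ in time $T$ takes space at least $S^*$, where
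\[
T\cdot S^*=\tfrac16\, m\, h(S^*,n)\log_2K .
\]
The general theorem of Beame and Kornerup~\cite[Theorem 5.6]{BK23} says that, unless $T$ is large, the cumulative memory is at least
\begin{equation}\label{eq:bk}
\Loss\cdot\min\left(T\cdot S^*,\ \tfrac12\, m'\,h'(m'/2,n)\log_2K\right).
\end{equation}
Here $\Loss\le1$ is a loss factor determined by $h$. The theorem assumes that $h(s,n)=h_0(s)h_1(n)$ for a differentiable $h_0$ such that $s/h_0(s)$ is increasing and concave.

\begin{theorem}[Informal version of Theorem~\ref{thm:main}]
Bound~\eqref{eq:bk} holds with $1$ in place of $\Loss$ whenever $h(s,n)$ is non-decreasing and $s/h(s,n)$ is increasing in $s$.
\end{theorem}

\subparagraph*{Quantum computation}
The count depends on the model of computation only through one union bound. The usual quantum substitute for that bound gives the corresponding result for quantum circuits (Corollary~\ref{cor:quantum}).

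\subsubsection*{Previous work}

\subparagraph*{Time-space tradeoffs}
The union bound over the states at the start of a block of time (Lemma~\ref{lem:block}) is due to Borodin and Cook~\cite{BC82}, whose method was developed further by Abrahamson~\cite{Abr91}. Klauck, \v{S}palek, and de Wolf~\cite{KSdW07} carried it over to quantum circuits using an observation of Aaronson~\cite{Aar05}.

\subparagraph*{Cumulative memory}
The closest work is~\cite{BK23}. From it we take the formulation of the theorem, the idea of letting the output budget of a block depend on its initial space, and the observation that an index register pays for the logarithmic overhead of the union bound. Beame, Kornerup, and Whitmeyer~\cite{BKW24} apply the general results of~\cite{BK23} to quantum matrix problems, and Bergach~\cite{Ber26} adapts its sorting bound to the memory used on individual inputs. We know of no earlier proof of the general theorem without adaptive blocks or without the loss factor.

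Counting over all windows is equivalent to averaging over all shifts of a regular partition, a familiar device in approximation algorithms~\cite{HM85,Bak94}. In the random oracle model, the analysis of scrypt~\cite{ACP17} also obtains a cumulative bound by adding up bounds on the memory at individual times.

\subsubsection*{Our methods}

The proof in~\cite{BK23} gives a block that starts with space $s$ a length of about $h(s,n)$. Block lengths and block boundaries then depend on each other, and both the loss and the optimization problem come from this dependence.

We use the fact that a window too short to produce $k$ outputs is also too short to produce more. One length $H\approx h'(k,n)$, with $k\approx S^*/\log_2K$, therefore serves for the whole computation. If there are $K^{s_t}$ possible states at time $t$, the next $H$ steps produce at most $k+s_t$ outputs. Every output lies in $H$ such windows, so
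\[
H\cdot m\ \lesssim\ T\cdot k+\sum_t s_t .
\]
The sum is the cumulative memory divided by $\log_2K$, and $Tk\approx Hm/6$, which gives the lower bound.

The only complication is that $k+s_t$ may exceed $m'$, beyond which the hypothesis on $f$ says nothing. If many steps use that much space, we get the second term of~\eqref{eq:bk} at once. If few do, a window starting at one of them is covered by two intervals that start with less space.

\subparagraph*{Road map}
Section~\ref{sec:prelim} fixes the models. Section~\ref{sec:general} contains the complete proof of the general theorem and its quantum analog. Section~\ref{sec:poly} derives the commonly used case in which $h'$ is a power of $k$.

\section{Preliminaries}\label{sec:prelim}

We use the models of~\cite{BK23}. For $x\in D^n$ we regard $f(x)$ as a set of output values; an output vector is the set of its (position, value) pairs. An algorithm errs if the set of values it emits is not $f(x)$. It \emph{produces $j$ correct outputs} during some steps if it emits $j$ distinct values in those steps and all of them lie in $f(x)$.\footnote{One could also count correct values emitted alongside incorrect ones. That makes Property (B) below a stronger hypothesis, so the results hold under that reading too.}

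\subparagraph*{Branching Programs}
A branching program $P$ of length (or height) $T$ has layers of nodes $L_0,\dots,L_T$, where $L_0$ contains only the root. A node of $L_t$ with $t<T$ queries an input coordinate and has one edge into $L_{t+1}$ for each possible answer. Edges may emit output values. The cumulative memory of $P$ is $CM(P)=\sum_t\log_2|L_t|$. A randomized program may also toss coins at its nodes. Fixing the tosses leaves a deterministic program on the same layers.

Step $i$ is the move from $L_{i-1}$ to $L_i$. For integers $a\le b$ we write $(a,b]$ for the set of steps $i\in\{1,\dots,T\}$ with $a<i\le b$.

As in~\cite{BK23}, a random-access machine running in time $T$ is modeled by the length-$T$ branching program of its configurations, whose cumulative memory is no larger up to a constant factor. The machine itself uses at least $\log_2n$ bits at every step, the size of an input index.

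\subparagraph*{Quantum Circuits}
Each of the $T$ steps of a quantum circuit consists of one query followed by an arbitrary input-independent operation, which may emit classical output values. Step $t$ passes $S_t$ qubits, and nothing else, to the next step. We set $S_0=0$, and the cumulative memory is $\sum_tS_t$. For $0<t<T$ these qubits include a query index, so $S_t\ge\log_2n$.

\section{A general method for cumulative memory lower bounds}\label{sec:general}

\subsection*{The standard ingredients}

The Borodin--Cook method asks for a distribution $\mu$ on $D^n$ with two properties, where $C\ge1$ and $K>1$.
\begin{description}
\item[(A)] $\Pr_{x\sim\mu}[\,|f(x)|\ge m\,]\ge\alpha$.
\item[(B)] For each positive integer $j\le m'$, every branching program of height at most $h'(j,n)$ produces at least $j$ correct outputs on $x\sim\mu$ with probability at most $C\cdot K^{-j}$.
\end{description}
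We abbreviate $g(k)=h'(k,n)$ for real $k>0$.

In the next two lemmas we assume that (B) holds and that $g$ is non-decreasing. We fix a deterministic branching program $P$ of length $T$ and a number $0<p<1$, and we measure memory in units of $\log_2K$ bits:
\[
s_t=\log_K|L_t|,\qquad M=\sum_ts_t=\frac{CM(P)}{\log_2K},\qquad \lambda=\log_K\frac{CT}{p}.
\]

\begin{lemma}\label{lem:block}
If $s_t+\lambda\le r\le m'-1$ and $\ell\le g(r)$, then the probability that $P$ produces more than $r$ correct outputs during $(t,t+\ell]$ is less than $p/T$.
\end{lemma}

\begin{proof}
Let $j=\floor r+1$, so that $r<j\le m'$ and $\ell\le g(j)$. Apply (B) to the subprogram that runs these steps from each node of $L_t$. By a union bound, the probability is at most $K^{s_t}\cdot CK^{-j}<CK^{-\lambda}=p/T$.
\end{proof}

\subsection*{Counting outputs in overlapping windows}

\begin{lemma}\label{lem:windows}
Suppose that $P$ produces at least $m$ correct outputs with probability at least $p$, and that $\lambda+1\le m'/7$. Let $\lambda\le k\le m'/2$ with $g(k)\ge1$, and set $H=\floor{g(k)}$ and $W=\floor{g(m'/2)}$. Then
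\[
M\ge\tfrac67\,m'\,W\qquad\text{or}\qquad Hm\le\tfrac73\,M+(T+H)\,k .
\]
\end{lemma}

\begin{proof}
Call $t\in\{0,\dots,T-1\}$ \emph{wide} if $s_t\ge\frac67m'$, and \emph{narrow} otherwise. Note that $0$ is narrow. Assume that the first inequality fails, so fewer than $W$ times are wide. Associate one bad event with each $t$:
\begin{itemize}
\item If $t$ is narrow, the event is that $P$ produces more than $r_t=\max(k,s_t+\lambda)$ correct outputs during $(t,t+H]$. Here $r_t\le m'-1$.
\item If $t$ is wide, the event is that $P$ produces more than $m'-1$ correct outputs during $(u,u+W]$, where $u$ is the last narrow time before $t$.
\end{itemize}
By Lemma~\ref{lem:block}, each of these $T$ events has probability less than $p/T$. Hence there is a run that emits at least $m$ distinct values, all correct, and in which no bad event occurs. For $-H<t<T$, let $N_t$ be the number of distinct values that this run emits during the window $(t,t+H]$.

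If $t$ is narrow then $N_t\le r_t\le s_t+k$. If $t<0$ then $N_t\le N_0\le k$. If $t$ is wide, let $u$ be as above and let $v$ be the first narrow time after $t$, or $v=T$ if there is none. All times strictly between $u$ and $v$ are wide, so $v\le u+W$ and
\[
(t,t+H]\ \subseteq\ (u,u+W]\,\cup\,(v,v+H].
\]
Each interval on the right contains fewer than $m'$ outputs (the second is empty if $v=T$). Thus $N_t\le2m'\le\frac73s_t$.

Every step lies in exactly $H$ of the $T+H-1$ windows, and therefore
\[
Hm\le\sum_{-H<t<T}N_t\le\tfrac73\,M+(T+H)\,k.\qedhere
\]
\end{proof}

\subsection*{The general theorem}

It remains to choose $k$. We work in the parameter range of~\cite{BK23}: $n$ is sufficiently large, $C$ is constant, $T$ and $1/\alpha$ are $n^{O(1)}$, and both $\min(m,m')$ and $\min(m,m')\log_2K$ are $\omega(\log n)$.\footnote{Some of these conventions, and the condition $h_1(n)\ge2$ below, are implicit in~\cite{BK23}. The proof there takes $T$ to be polynomial, absorbs an $O(\log n)$ term into $m'\log_2K$, and uses segments of length $\floor{h_1(n)/2}$. The conditions on $m$ follow from those on $m'$ in the intended case $m'\le m$. They cannot simply be omitted from either version: a function with one constant output satisfies (B) with $C=K=2$ and $m'=h'(j,n)=n$, yet can be computed in one step with no memory.}

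\begin{theorem}\label{thm:main}
Let $c>0$ be a constant and let $f$ satisfy (A) and (B). For $s>0$ put $h(s,n)=h'(s/\log_2K,n)$. Suppose that $h(s,n)$ is non-decreasing in $s$, that $s/h(s,n)$ is increasing in $s$, and that $h_1(n):=h(1,n)\ge2$. Let $S^*$ solve
\[
\frac{S^*}{h(S^*,n)}=\frac{m\log_2K}{6T},
\]
and put
\[
\Gamma=\tfrac16\,\min\bigl(m\,h(S^*,n),\ 3m'\,h'(m'/2,n)\bigr)\cdot\log_2K .
\]
Consider computing $f$ in time $T$ with error $\varepsilon\le\alpha(1-1/(2T^c))$.
\begin{itemize}
\item[(a)] Either $T\log_2(2CT^{c+1}/\alpha)>\frac16\,m\,h_1(n)\log_2K$, in which case $T$ is $\Omega(m\,h_1(n)\log K/\log n)$, or every randomized branching program for this task has cumulative memory at least $\Gamma$.
\item[(b)] Every randomized random-access machine for this task has cumulative memory $\Omega(\Gamma)$.
\end{itemize}
\end{theorem}

We first check that this contains Theorem 5.6 of~\cite{BK23}. There $h(s,n)=h_0(s)h_1(n)$, where $h_0(1)=1$ and $q(s)=s/h_0(s)$ is increasing and concave. A positive concave function $q$ on $(0,\infty)$ has $q(s)/s$ non-increasing. So $h_0$ is non-decreasing, and our hypotheses hold with the same $h_1$ and $S^*$. The conclusions there are (a) and (b) with $\Gamma$ multiplied by
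\[
\Loss=\min_{1\le k\le h_0(n\log_2|D|)}\ \frac{\sum_{j=1}^kh_0^{-1}(j)}{k\cdot h_0^{-1}(k)} .
\]
The term $k=1$ shows that $\Loss\le1$. The gain can be more than a constant: for $h_0(s)=\log_2(1+s)$ the $k$-th term is at most $2/k$, so $\Loss$ is $O(1/\log n)$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By (A), on $x\sim\mu$ the algorithm produces at least $m$ correct outputs with probability at least $\alpha-\varepsilon\ge p:=\alpha/(2T^c)$. Fix its coins to get a deterministic program $P$ with the same guarantee. Let
\[
\Lambda=\lambda\log_2K=\log_2(2CT^{c+1}/\alpha).
\]
Then $1\le\Lambda=O(\log n)$, so $\lambda+1\le\min(m,m')/7$ for large $n$.

We claim that $CM(P)\ge\Gamma$ whenever $S^*\ge\Lambda$. Let $k^*=S^*/\log_2K$ and $k=\min(k^*,m/2,m'/2)$. The goal is
\begin{equation}\label{eq:goal}
M\ge\min\left(\tfrac16\,m\,g(k^*),\ \tfrac12\,m'g(m'/2)\right).
\end{equation}
We have $k\ge\lambda$, and so $g(k)\ge h(\Lambda,n)\ge2$. Since $k/g(k)\le k^*/g(k^*)=m/(6T)$, we also have $Tk\le m\,g(k)/6$. Moreover $T>g(k)$, as otherwise Lemma~\ref{lem:block} with $t=0$, $r=k$, and $\ell=T$ would contradict the guarantee on $P$. The last two inequalities give $k<m/6$.

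Now apply Lemma~\ref{lem:windows}, using $\floor y\ge\frac23y$ for $y\ge2$. Its first alternative gives $M\ge\frac47m'g(m'/2)$, which implies~\eqref{eq:goal}. Its second gives
\[
\tfrac73M\ \ge\ H(m-k)-Tk\ \ge\ \left(\tfrac23\cdot\tfrac56-\tfrac16\right)m\,g(k)\ =\ \tfrac7{18}\,m\,g(k),
\]
that is, $M\ge m\,g(k)/6$. If $k=k^*$, this implies~\eqref{eq:goal}. Otherwise $k=m'/2$, because $k<m/6$, and then $M>k\,g(k)=\frac12m'g(m'/2)$. This proves the claim.

For (a), if $T\Lambda\le\frac16m\,h_1(n)\log_2K$ then
\[
\frac{\Lambda}{h(\Lambda,n)}\le\frac{\Lambda}{h_1(n)}\le\frac{m\log_2K}{6T}=\frac{S^*}{h(S^*,n)},
\]
so $S^*\ge\Lambda$ and the claim applies. Otherwise the stated bound on $T$ follows from $\Lambda=O(\log n)$.

For (b), the claim covers $S^*\ge\Lambda$. If $S^*<\Lambda=O(\log n)$, then the machine has cumulative memory at least $T\log_2n=\Omega(TS^*)$, and $TS^*=\frac16m\,h(S^*,n)\log_2K\ge\Gamma$.
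\end{proof}

\subsection*{The general theorem for quantum circuits}

\begin{corollary}\label{cor:quantum}
Assume the hypotheses of Theorem~\ref{thm:main}, with (B) holding for quantum circuits that make at most $h'(j,n)$ queries. Then both (a) and (b) hold for quantum circuits.

The distribution in (B) may be allowed to depend on the circuit if $f:D^n\to R^m$, $\alpha=1$, the error bound holds on every input, and each output position is written at a fixed step.
\end{corollary}

\begin{proof}
Put $s_t=S_t/\log_2K$. We replace the union bound in Lemma~\ref{lem:block} as in~\cite{Aar05,KSdW07,BKW24}. On any input, the density matrix $\rho$ after step $t$ satisfies $\rho\preceq I$. So any event concerning the outputs in $(t,t+\ell]$ is at most $2^{S_t}=K^{s_t}$ times as likely as when those steps start from the maximally mixed state $I/2^{S_t}$. That state is independent of the input, so (B) applies and Lemma~\ref{lem:block} follows.

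The proofs of Lemma~\ref{lem:windows} and Theorem~\ref{thm:main} now go through with probabilities taken over both the input and the measurement outcomes, and with no coins to fix. In the last case of (b), Lemma~\ref{lem:block} at $t=0$ gives $T>g(\lambda)\ge2$, so the cumulative memory is at least $(T-1)\log_2n=\Omega(T\log n)$.

For the second statement, let $t$, $\ell$, and $r$ be as in Lemma~\ref{lem:block}. If more than $r$ positions were written during $(t,t+\ell]$, they would all be correct with probability at least $p$ on every input. This contradicts the bound above for the distribution that (B) assigns to those steps started from $I/2^{S_t}$. The event in Lemma~\ref{lem:block} is therefore impossible, and the rest of the proof works under any distribution.
\end{proof}

Up to a constant factor, this gives Corollary 5.11 of~\cite{BK23} with its loss factor removed.

\section{Application to polynomial height bounds}\label{sec:poly}

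We finish by deriving Theorem 1.2 of~\cite{BK23}, in the same parameter range as above.

\begin{corollary}
Let $0\le\Delta<1$ and $0<\gamma\le1$ be constants, let $b=b(n)\ge2$, and let $f:D^n\to R^m$. Suppose that for $x\sim\mu$ and each positive integer $j\le\gamma m$, conditioned on any values of at most $j^\Delta b$ input coordinates, every assignment to $j$ output positions is correct with probability at most $K^{-j}$. If $T\log T$ is $o(mb\log K)$, then a branching program computing $f$ in time $T$ with error at most $1/2$ has cumulative memory
\[
\Omega\left(\frac{(mb)^{1/(1-\Delta)}\log K}{T^{\Delta/(1-\Delta)}}\right).
\]
\end{corollary}

\begin{proof}
Property (A) holds with $\alpha=1$. Conditioning on the path that the input follows gives (B) with $C=1$, $m'=\gamma m$, and $g(k)=\max(1,k)^\Delta\,b$. Take $c=1$. Lemma~\ref{lem:block} at $t=0$ gives $T>g(m'/2)=\Omega(m^\Delta b)$. Since $h_1(n)\ge b$, the hypothesis on $T$ excludes the first alternative of Theorem~\ref{thm:main}(a), so the cumulative memory is at least
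\[
\Gamma=\min\left(Tk^*,\ \tfrac12m'g(m'/2)\right)\log_2K .
\]
With $y=mb/(6T)$ we have $k^*=\max(y,y^{1/(1-\Delta)})$, so the first term is at least of the required order. The second term is $\Omega(m^{1+\Delta}b)$. This also suffices, because $T=\Omega(m^\Delta b)$ implies $(mb)^{1/(1-\Delta)}/T^{\Delta/(1-\Delta)}=O(m^{1+\Delta}b)$.
\end{proof}

\end{document}
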